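\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Per}{\mathrm{PER}}
\newcommand{\Imm}{\mathrm{IM}}
\newcommand{\imm}{\mathrm{im}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\lambn}{\la^{(n)}}
\newcommand{\Imlan}{\Imm_{\lambn}}

\begin{document}

\title{A short proof of completeness for immanants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The separation of a Young diagram is the largest difference between two
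consecutive rows. J.-L.~Brylinski and R.~Brylinski proved that a
polynomial size family of immanants is $\VNP$-complete under projections
when the separation is $\Omega(n^\delta)$ for some $\delta>0$. We give a
proof in two short steps. Every immanant of a certain block matrix is a
constant times a permanent, and the one-row case of the
Murnaghan--Nakayama rule shows that the constant can be made nonzero.
With a little more work the method allows width in place of separation.
This gives B\"urgisser's conjecture under projections.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Valiant's theory compares families of polynomials by substitution. One
polynomial is a \textit{projection} of another if it results from
replacing each variable by a variable or a scalar. The two basic examples
are the determinant, which has arithmetic circuits of polynomial size,
and the permanent, which is complete for the class $\VNP$ \cite{val}.

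Both belong to a larger collection of matrix functions. A partition
$\la=(\la_1,\dots,\la_\ell)$ of $n$ labels an irreducible character
$\chi_\la$ of the symmetric group $\cS_n$, and the \textit{immanant}
\cite{li} of an $n$ by $n$ matrix $X$ is
\begin{equation}\label{eq:imm}
\Imm_\la=\sum_{\pi\in\cS_n}\chi_\la(\pi)\prod_{i=1}^n X_{i,\pi(i)}.
\end{equation}
The column $(1^n)$ gives the determinant and the row $(n)$ gives the
permanent $\Per_n$. The \textit{width} of $\la$ is $\la_1$, and its
\textit{separation} is $\max_i(\la_i-\la_{i+1})$, where
$\la_{\ell+1}=0$.

After early work of Hartmann \cite{ha}, B\"urgisser \cite{bur1, bur_book}
proved completeness for hooks and rectangles of polynomially growing
width, and conjectured it for all shapes of such width. J.-L.~Brylinski
and R.~Brylinski then obtained the following theorem, which we reprove.
We work over any field of characteristic $0$, and completeness always
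refers to projections.

\begin{theorem}[{\cite[Theorem 1.1]{bb}}]\label{thm:main}
Suppose the partitions $\lambn$ have polynomially bounded size, and
separation $k(n)=\Omega(n^\delta)$ for some $\delta>0$. Then the family
$(\Imlan)$ is $\VNP$-complete.
\end{theorem}

The proof in \cite{bb} deletes rows and columns of $\la$ until one row
is left. It expands the immanant of a block diagonal matrix by
Littlewood--Richardson coefficients and applies both Pieri rules. To
delete a column it needs a matrix whose only nonzero immanant is the
determinant, and this comes from an identity of Littlewood, proved by a
count of permutations. Later authors treated more shapes. De
Rugy-Altherre \cite{dra} dealt with bounded width, and Curticapean
\cite{cur} established a full dichotomy, which covers the shapes in
B\"urgisser's conjecture. These results rest on graph gadgets and are
stated for $c$-reductions, which allow oracle calls. Recently Dong, Wu
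and Gao \cite{dwg} proved completeness under projections for rectangles
of width two.

We use a single matrix,
\begin{equation}\label{eq:M}
M_\tau(A)=\begin{pmatrix}0&A&0\\ J&0&0\\ 0&0&P_\tau\end{pmatrix},
\end{equation}
where $A$ is a matrix of variables, $J$ is a matrix of ones and $P_\tau$
is a permutation matrix. Because $\chi_\la$ is a class function, the
immanant of $M_\tau(A)$ is a constant times the permanent of $A$. So
there are no unwanted immanants of $A$ to eliminate, and we only have to
avoid the constant $0$. For that we look at one row of $\la$.

The ingredients have precedents. Padding by a permutation matrix,
analyzed by the Murnaghan--Nakayama rule, goes back to \cite{ha} and
\cite[Lemma 5.1]{bur1}. Curticapean's reductions also produce a constant
times a count of matchings, and then show that the constant is nonzero.
Closing up a perfect matching by adding all return edges, as $J$ does, is
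a familiar device for relating permanents to Hamiltonian cycles. A
rescaled matrix of ones appears in \cite{bb}, as a diagonal block. Our
contribution is the observation that \eqref{eq:M}, with $\tau$ left
free, is enough.

The same idea gives more. The next result answers the question in
\cite{bb} about the staircases $(n,n-1,\dots,1)$. For $c$-reductions the
answer is due to Curticapean \cite{cur}; we have not seen the statement
for projections in the literature.

\begin{theorem}\label{thm:width}
Theorem \textup{\ref{thm:main}} remains true with width in place of
separation.
\end{theorem}

The paper is arranged as follows. Section \ref{sec:background} lists the
known results we need. Section \ref{sec:proj} states the projection
formula, Sections \ref{sec:block} and \ref{sec:proof_prop} prove it, and
Section \ref{sec:proof_main} deduces Theorem \ref{thm:main}. Section
\ref{sec:width} proves Theorem \ref{thm:width} and is not used elsewhere.

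For a diagram of separation $k$, the projection in \cite{bb} is explicit
and reaches $\Per_k$. Ours reaches $\Per_{\lfloor k/2\rfloor}$, and we
only prove that a suitable $\tau$ exists. Neither difference affects
Theorem \ref{thm:main}, since Valiant's model is nonuniform. Still, one
may ask

\begin{question}
Can a suitable $\tau$ be found in time polynomial in the size of $\la$?
\end{question}

\section{Valiant's classes and the Murnaghan--Nakayama rule}
\label{sec:background}

We refer to \cite{bur_book} for the class $\VNP$. A family $(g_n)$
\textit{projects to} a family $(f_m)$ if there is a polynomially bounded
function $t$ such that $f_m$ is a projection of $g_{t(m)}$ for every
$m$. This relation is transitive. A family in $\VNP$ is
\textit{$\VNP$-complete} if it projects to every family in $\VNP$. As in
\cite{bb}, we start from two standard facts.

\begin{theorem}[Valiant \cite{val}]\label{thm:val}
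The family $(\Per_m)$ is $\VNP$-complete.
\end{theorem}

\begin{proposition}[B\"urgisser {\cite[Prop.~4.1]{bur1}}]\label{prop:vnp}
If the size of $\lambn$ is polynomially bounded, then $(\Imlan)$ lies in
$\VNP$.
\end{proposition}

The irreducible characters of a symmetric group are integer valued and
linearly independent. They are computed by the Murnaghan--Nakayama rule
\cite[2.4.7]{jk}, which we now recall. A \textit{skew hook} of $\la$ is
an edge-connected set of boxes, containing no $2$ by $2$ square, whose
removal leaves a partition. If it meets $h$ rows, its sign is
$(-1)^{h-1}$. For $\rho\in\cS_d$ and $\tau\in\cS_{n-d}$, let
$\rho\times\tau\in\cS_n$ act by $\rho$ on the first $d$ letters and by
$\tau$ on the others. If $\rho$ has cycle lengths $q_1,\dots,q_s$, then
the rule, applied to each cycle of $\rho$ in turn, says that
\begin{equation}\label{eq:MN}
\chi_\la(\rho\times\tau)=\sum_{|\nu|=n-d}\chi_{\la/\nu}(\rho)\,\chi_\nu(\tau).
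\end{equation}
Here $\chi_{\la/\nu}(\rho)$ counts the ways to reach $\nu$ from $\la$ by
removing skew hooks of sizes $q_1,\dots,q_s$ in that order, each way
being weighted by the product of its signs. We allow $d=n$, in which case
$\cS_0$ is the trivial group and $\chi_\emptyset=1$.

\section{A projection formula for immanants}\label{sec:proj}

We write $\imm_\la(M)$ and $\per(A)$ for the values of the immanant and
the permanent at given matrices. Let $\la$ be a partition of $n$, and let
$1\le m\le n/2$. In \eqref{eq:M} we take $A$ and $J$ to be $m$ by $m$,
and $\tau\in\cS_{n-2m}$. The matrix $P_\tau$ has ones in the positions
$(i,\tau(i))$ and zeros elsewhere.

\begin{proposition}\label{prop:proj}
If the separation of $\la$ is at least $2m$, then there are a permutation
$\tau$ and a nonzero integer $c$ such that
\[
\imm_\la(M_\tau(A))=c\cdot\per(A).
\]
Consequently $\Per_m$ is a projection of $\Imm_\la$.
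\end{proposition}

The second assertion follows from the first. An immanant is linear in
each row, so we get exactly $\per(A)$ on replacing the ones in the first
row of $J$ by $1/c$.

The choice of $\tau$ matters. For example, let $\la=(2,2)$ and $m=1$.
Then the constant is $0$ when $\tau\in\cS_2$ is the identity, and it is
$2$ when $\tau$ is the transposition.

\section{Computing the immanant of $M_\tau(A)$}\label{sec:block}

For $\sig\in\cS_m$, let $\rho_\sig\in\cS_{2m}$ be the permutation with
$i\mapsto m+i$ and $m+i\mapsto\sig(i)$ for $1\le i\le m$. The following
lemma holds for every shape $\la$.

\begin{lemma}\label{lem:block}
We have $\imm_\la(M_\tau(A))=c(\tau)\,\per(A)$, where
\begin{equation}\label{eq:c}
c(\tau)=\sum_{\sig\in\cS_m}\chi_\la(\rho_\sig\times\tau).
\end{equation}
\end{lemma}

\begin{proof}
The permutations that avoid the zero entries of $M_\tau(A)$ are the
$\rho\times\tau$ with
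\[
\rho(i)=m+\al(i),\qquad \rho(m+i)=\be(i)\qquad(1\le i\le m),
\]
where $\al,\be\in\cS_m$ are arbitrary. The corresponding product of
entries is $\prod_i A_{i,\al(i)}$. Rename each letter $i\le m$ as
$\al(i)$, and leave the other letters alone. This turns $\rho$ into
$\rho_{\al\be}$, so the two are conjugate. Hence
\[
\imm_\la(M_\tau(A))=\sum_{\al\in\cS_m}\ \prod_{i=1}^m A_{i,\al(i)}
\sum_{\be\in\cS_m}\chi_\la(\rho_{\al\be}\times\tau).
\]
For each $\al$, the product $\al\be$ runs over $\cS_m$ as $\be$ does. So
the inner sum is always $c(\tau)$.
\end{proof}

\section{Proof of Proposition \ref{prop:proj}}\label{sec:proof_prop}

By Lemma \ref{lem:block}, we must show that the function
$\tau\mapsto c(\tau)$ is not identically zero. Substituting \eqref{eq:MN}
into \eqref{eq:c} expands it in irreducible characters:
\begin{equation}\label{eq:expand}
c(\tau)=\sum_{\nu}\Bigl(\,\sum_{\sig\in\cS_m}\chi_{\la/\nu}(\rho_\sig)\Bigr)\chi_\nu(\tau).
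\end{equation}
Since the $\chi_\nu$ are linearly independent, one nonzero coefficient
will do.

Choose $i$ with $\la_i-\la_{i+1}\ge 2m$, and let $\mu$ be the partition
obtained by shortening row $i$ by $2m$ boxes. There is exactly one way to
pass from $\la$ to $\mu$ by removing skew hooks of prescribed sizes with
sum $2m$: each hook is cut from the end of row $i$. All these hooks have
sign $+1$. Thus $\chi_{\la/\mu}(\rho)=1$ for every $\rho\in\cS_{2m}$, and
the coefficient of $\chi_\mu$ in \eqref{eq:expand} is $m!\ne0$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof_main}

There are $a>0$ and an integer $n_0$ such that $k(n)\ge an^\delta$ for
all $n\ge n_0$. The function
$t(m)=\max\{n_0,\lceil(2m/a)^{1/\delta}\rceil\}$ is polynomially bounded
and satisfies $k(t(m))\ge 2m$. By Proposition \ref{prop:proj}, $\Per_m$
is a projection of $\Imm_{\la^{(t(m))}}$. So $(\Imlan)$ projects to the
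permanent family, and hence, by Theorem \ref{thm:val}, to every family in
$\VNP$. It lies in $\VNP$ by Proposition \ref{prop:vnp}. \qed

\section{Diagrams of large width}\label{sec:width}

Theorem \ref{thm:width} follows from the next proposition by the argument
of Section \ref{sec:proof_main}. The idea is to remove the whole rim of
$\la$ instead of part of a row.

\begin{proposition}\label{prop:width}
If $\la_1\ge 2m$, then $\Per_m$ is a projection of $\Imm_\la$.
\end{proposition}

\begin{proof}
Put $w=\la_1$, and let $\la'_1,\dots,\la'_w$ be the column lengths of
$\la$. Define a partition $\mu$ by its column lengths
$\mu'_j=\la'_{j+1}-1$ for $j<w$ and $\mu'_w=0$. Put
$r_j=\la'_j-\mu'_j\ge1$ and $d=r_1+\dots+r_w$. A \textit{coarsening} is
a sequence $\kappa$ obtained by cutting $(r_1,\dots,r_w)$ into
consecutive segments and summing each segment. We write $\ell(\kappa)$
for the number of segments. Since $w\ge2m$, there is a coarsening
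$(l_1,\dots,l_m)$ with every $l_i\ge2$.

Arrange the letters $1,\dots,d$ in $m$ disjoint lists of lengths
$l_1,\dots,l_m$. Let the $i$th list begin with $u_i,v_i$ and end with
$z_i$, so that $v_i=z_i$ if $l_i=2$. Define a $d$ by $d$ matrix $N(A)$
as follows. For all $i,j$, it has $A_{ij}$ in position $(u_i,v_j)$ and
$1$ in position $(z_i,u_j)$. It has $1$ in position $(x,y)$ whenever $y$
is the successor of $x$ in a list and $x$ is not first in that list. The
other entries are $0$. For $\sig\in\cS_m$, let $\rho_\sig\in\cS_d$ now
send each $z_i$ to $u_{\sig(i)}$ and every other letter to its successor.

A permutation that avoids the zero entries of $N(A)$ sends $u_i$ to
$v_{\al(i)}$, sends $z_i$ to $u_{\be(i)}$, and sends the remaining
letters to their successors, where $\al,\be\in\cS_m$ are arbitrary.
Renaming $u_i$ as $u_{\al(i)}$ turns it into $\rho_{\al\be}$. So, as in
Lemma \ref{lem:block},
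\[
\imm_\la\begin{pmatrix}N(A)&0\\0&P_\tau\end{pmatrix}=c(\tau)\,\per(A)
\qquad(\tau\in\cS_{n-d}),
\]
with $c(\tau)$ given by \eqref{eq:c} and \eqref{eq:expand}. A nonzero
constant can be absorbed into row $z_1$, which contains no variables. It
is therefore enough to show that
$\sum_\sig\chi_{\la/\mu}(\rho_\sig)\ne0$.

Under the characteristic map \cite[Chap.~I, Sec.~7 and its Example 3]{ma},
$\chi_{\la/\mu}$ corresponds to the skew Schur function $s_{\la/\mu}$. A
product $e_\kappa=e_{\kappa_1}e_{\kappa_2}\cdots$ of elementary symmetric
functions corresponds to $\eps\psi_\kappa$. Here $\eps$ is the sign
character, and $\psi_\kappa(\rho)$ counts the colorings of $1,\dots,d$
that are constant on the cycles of $\rho$ and use color $j$ exactly
$\kappa_j$ times. The dual Jacobi--Trudi formula
\cite[Chap.~I, (5.5)]{ma} states that
$s_{\la/\mu}=\det(e_{\la'_i-\mu'_j-i+j})_{1\le i,j\le w}$. For our $\mu$,
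the $(i,j)$ entry is $e_{r_i+\dots+r_j}$ if $j\ge i$, it is $1$ if
$j=i-1$, and it is $0$ if $j<i-1$. The nonzero terms of such a
determinant are indexed by the coarsenings, and we get
\[
\chi_{\la/\mu}=\sum_\kappa(-1)^{w-\ell(\kappa)}\,\eps\,\psi_\kappa .
\]

Now evaluate at $\rho_\sig$ and sum over $\sig$, noting that
$\eps(\rho_\sig)=\eps(\rho_{\mathrm{id}})\eps(\sig)$. A coloring is
constant on the cycles of $\rho_\sig$ exactly when each list has a single
color and $\sig$ preserves the colors of the lists. If two lists share a
color, these $\sig$ form a group containing a transposition, so their
signs sum to $0$. Otherwise $\sig=\mathrm{id}$ and $\ell(\kappa)=m$.
Therefore
\[
\sum_{\sig\in\cS_m}\chi_{\la/\mu}(\rho_\sig)
=(-1)^{w-m}\,\eps(\rho_{\mathrm{id}})\,K,
\]
where $K$ is the number of pairs $(\kappa,f)$ with $\kappa$ a coarsening
of length $m$, $f\in\cS_m$, and $\kappa_{f(i)}=l_i$ for all $i$. Taking
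$\kappa=(l_1,\dots,l_m)$ and $f=\mathrm{id}$ shows that $K\ge1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bb} J.-L. Brylinski and R. Brylinski,
\textit{Complexity and completeness of immanants},
arXiv:cs/0301024 (2003).

\bibitem{bur1} P. B\"urgisser,
\textit{The computational complexity of immanants},
SIAM J. Comput. \textbf{30} (2000), 1023--1040.

\bibitem{bur_book} P. B\"urgisser,
\textit{Completeness and Reduction in Algebraic Complexity Theory},
Springer, 2000.

\bibitem{cur} R. Curticapean,
\textit{A full complexity dichotomy for immanant families},
Proc. 53rd ACM STOC, 2021; arXiv:2102.04340.

\bibitem{dwg} X. Dong, T. Wu and X. Gao,
\textit{Solution to an open problem on the computational complexity of
immanant}, arXiv:2608.24045 (2026).

\bibitem{ha} W. Hartmann,
\textit{On the complexity of immanants},
Linear and Multilinear Algebra \textbf{18} (1985), 127--140.

\bibitem{jk} G. James and A. Kerber,
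\textit{The Representation Theory of the Symmetric Group},
Addison-Wesley, 1981.

\bibitem{li} D. E. Littlewood,
\textit{The Theory of Group Characters and Matrix Representations of
Groups}, Oxford University Press, 1940.

\bibitem{ma} I. G. Macdonald,
\textit{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{dra} N. de Rugy-Altherre,
\textit{Determinant versus permanent: salvation via generalization?},
Proc. CiE 2013; arXiv:1309.2156.

\bibitem{val} L. G. Valiant,
\textit{Completeness classes in algebra},
Proc. 11th ACM STOC, 1979, 249--261.

\end{thebibliography}

\end{document}
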